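\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\begin{center}{\Large\bf
Classification of gauge-invariant quasi-free states for the anyon and multicomponent commutation relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Let $V=\C^r$ and let $Q(s,t)=Q(t,s)^*$ be a bounded Borel solution of the functional Yang--Baxter equation in $V\otimes V$, unitary for $s\ne t$. We find all gauge-invariant quasi-free states on the algebra of the $Q$-commutation relations over $\R^d$. Their two-point operators are exactly the bounded operators $T$, with a measure as kernel in the first coordinate, such that $T\ge0$, $\one+T^Q\ge0$, and $T\otimes T$ commutes with the exchange operator. Here $T^Q$ is a partial trace of $Q$ against $T$. Earlier work gave sufficient conditions by doubling the Fock space, which for $r>1$ requires additional assumptions on $Q$. We need no such assumptions: positivity is derived from a de Finetti type argument. For anyons with $q\ne\pm1$ and $Q(s,s)=\eta$, the states correspond bijectively to the bounded operators $T\ge0$ in the complex space $L^2(\R^d)$ that commute with functions of the first coordinate and satisfy $\one+\eta T\ge0$. In particular, no nonzero $T$ is locally of trace class.
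}

\section{Preliminaries and introduction}

This paper gives a necessary and sufficient condition for an operator to be the two-point operator of a gauge-invariant quasi-free state of particles with a generalized statistics. We begin with the commutation relations.

\subsection{The anyon and multicomponent commutation relations}

Let $X:=\R^d$, $d\ge1$, and let $x^1$ be the first coordinate of $x\in X$. Let $V:=\C^r$, with standard basis $(e_\alpha)$, and put
$$\mathscr H_0:=L^2(X\to\C,dx),\qquad \mathscr H:=\mathscr H_0\otimes V.$$
Scalar products are linear in the second argument. A bounded Borel function $\psi$ on $\R$ acts in these spaces as multiplication by $\psi(x^1)$.

Throughout, $Q:\R^2\to\mathcal L(V\otimes V)$ is a bounded Borel function such that $Q(s,t)^*=Q(t,s)$ for all $s,t$, the matrix $Q(s,t)$ is unitary for $s\ne t$, and
\begin{equation}\label{ybe}
Q_1(s,t)Q_2(s,u)Q_1(t,u)=Q_2(t,u)Q_1(s,u)Q_2(s,t)
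\end{equation}
unless $s=t=u$. Here $Q_i$ acts in the tensor factors $i$ and $i+1$. We write $Q(x,y):=Q(x^1,y^1)$ and $Q^{\alpha\beta}_{\alpha'\beta'}:=\langle e_\alpha\otimes e_\beta,Q\,e_{\alpha'}\otimes e_{\beta'}\rangle$. The {\it $Q$-commutation relations} ($Q$-CR) of Liguori and Mintchev \cite{LM} are
\begin{align}
\partial^+_{x,\alpha}\partial^+_{y,\beta}&=\sum_{\alpha',\beta'}Q(y,x)^{\beta'\alpha'}_{\alpha\beta}\,\partial^+_{y,\beta'}\partial^+_{x,\alpha'},\label{pp}\\
\partial^-_{y,\beta}\partial^-_{x,\alpha}&=\sum_{\alpha',\beta'}Q(x,y)^{\alpha\beta}_{\beta'\alpha'}\,\partial^-_{x,\alpha'}\partial^-_{y,\beta'},\label{mm}\\
\partial^-_{x,\alpha}\partial^+_{y,\beta}&=\delta_{\alpha\beta}\,\delta(x-y)+\sum_{\alpha',\beta'}Q(x,y)^{\alpha\beta'}_{\beta\alpha'}\,\partial^+_{y,\beta'}\partial^-_{x,\alpha'},\label{mp}
\end{align}
where $\partial^-_{x,\alpha}=(\partial^+_{x,\alpha})^*$. For $f\in\mathscr H$, put $a^+(f):=\sum_\alpha\int f_\alpha(x)\partial^+_{x,\alpha}\,dx$ and $a^-(f):=a^+(f)^*$. The {\it exchange operator}
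$$(Uf)(x,y):=Q(x,y)f(y,x)$$
is a self-adjoint unitary operator in $\mathscr H^{\otimes2}$. By \eqref{ybe}, it generates a unitary representation $\pi\mapsto U_\pi$ of the symmetric group $S_n$ in $\mathscr H^{\otimes n}$.

For $r=1$, equation \eqref{ybe} is automatic. The choices $Q\equiv1$ and $Q\equiv-1$ give the canonical commutation and anticommutation relations (CCR and CAR). The {\it anyon commutation relations} \cite{GS,LM} correspond to
\begin{equation}\label{anyon}
Q(s,t)=q\ \text{ for }s<t,\qquad Q(s,t)=\bar q\ \text{ for }s>t,\qquad Q(s,s)=\eta,
\end{equation}
where $|q|=1$ and $\eta\in\R$. For $r>1$, one speaks of {\it multicomponent commutation relations}; see \cite{DKLP} for examples and for their Fock representation.

\subsection{Known results on gauge-invariant quasi-free states}

A gauge-invariant quasi-free state $\tau$ is given by a single operator $T$ in $\mathscr H$, its {\it two-point operator}, through the formula
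\begin{multline}\label{qf}
\tau\big(a^+(g_1)\dotsm a^+(g_n)\,a^-(f_m)\dotsm a^-(f_1)\big)\\
=\delta_{mn}\sum_{\pi\in S_n}\big\langle f_1\otimes\dots\otimes f_n,\,T^{\otimes n}U_\pi\,g_1\otimes\dots\otimes g_n\big\rangle.
\end{multline}
For the CCR, the sum is a permanent, and it defines a state if and only if $T\ge0$. For the CAR, it is a determinant, and the condition is $0\le T\le\one$. Araki--Woods \cite{AWoods} and Araki--Wyss \cite{AWyss} realized these states as vacuum states in a Fock space over $\mathscr H\oplus\mathscr H$.

Lytvynov \cite{L} defined the $Q$-CR algebra and its gauge-invariant quasi-free states for $r=1$ and $Q(s,s)=\eta$. By extending the doubling construction, he obtained a state for each bounded real operator $T\ge0$ which commutes with all $\psi(x^1)$ and satisfies $\one+\eta T\ge0$. This is a sufficient condition. As he points out, it excludes the locally trace class operators, which in the CCR and CAR cases lead to permanental and determinantal point processes.

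Lytvynov and Othman \cite{LO} carried the doubling construction over to continuous matrix-valued $Q$. They need additional assumptions on $Q$, and they stress that these are essentially necessary for that construction. A related restriction, crossing symmetry, appears in the theory of twisted Araki--Woods algebras \cite{CL}. For thermal functionals on Wick algebras, see also \cite{JSW}.

\subsection{A brief description of the results}

Let $T^Q$ be the operator with kernel $\Tr_2\big[Q(x,y)(\one\otimes T(x,y))\big]$, where $\Tr_2$ is the trace over the second copy of $V$. Our main result, Theorem~\ref{main}, states that for every $Q$ the two-point operators of gauge-invariant quasi-free states are characterized by
\begin{equation}\label{cond}
T\ge0,\qquad \one+T^Q\ge0,\qquad (T\otimes T)U=U(T\otimes T).
\end{equation}
The kernel of $T$ has to be a measure in $(x^1,y^1)$, a requirement which is already part of the definition of a quasi-free state in \cite{L}. We do not assume that $T$ is real, that it commutes with functions of $x^1$, or that it acts trivially on $V$.

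Section~\ref{sec2} contains the definitions, the theorem, and the easy proof of necessity. Sufficiency is proved in Sections~\ref{sec3} and~\ref{sec4}. We write the functional $\tau$ as a sum, over pairings, of finite-dimensional traces. The difficulty is that, for a general $Q$, a contracted pair does not reduce to a scalar: it still acts on the other particles. We therefore add an infinite random reservoir of auxiliary particles. Different pairs become conditionally independent over the reservoir, and this turns $\tau(F^*F)$ into a sum of nonnegative terms.

The principle that exchangeability implies conditional independence is de Finetti's. Its noncommutative form is due to K\"ostler \cite{K}; see \cite{GK,LPW} for its use with braid and Yang--Baxter representations. Our auxiliary states need not be faithful, so we prove the required version directly. We also use a theorem of Borchers \cite{B} to construct the reservoir.

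Section~\ref{sec5} gives two consequences. For anyons with $q\ne\pm1$, the hypotheses of \cite{L} are necessary, except for the reality of $T$, which can be dropped. For every multicomponent $Q$, there are gauge-invariant quasi-free states with $T\ne0$, and we find the exact range of constant operators $T$. For Yang's solution of \eqref{ybe}, we obtain states which the doubling construction cannot produce.

\section{The $Q$-CR algebra and its gauge-invariant quasi-free states}\label{sec2}

\subsection{Definition of the algebra}

Following \cite{L}, we let $\mathbf A$ be the unital $*$-algebra spanned by the symbols
\begin{multline}\label{I}
I_\sharp(h_1,\dots,h_k;v)\\
=\sum_{\alpha_1,\dots,\alpha_k}\int_{X^k}h_1(x_1)\dotsm h_k(x_k)\,v_{\alpha_1\dots\alpha_k}(x_1^1,\dots,x_k^1)\,\partial^{\sharp_1}_{x_1,\alpha_1}\dotsm\partial^{\sharp_k}_{x_k,\alpha_k}\,dx.
\end{multline}
Here $\sharp\in\{+,-\}^k$, $h_i\in\mathscr H_0$, and $v:\R^k\to V^{\otimes k}$ is bounded and Borel. Symbols with $k=0$ are constants. The rules of computation are as follows.
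\begin{itemize}
\item[(A1)] A bounded Borel factor $\psi(x_i^1)$ may be moved between $h_i$ and $v$.
\item[(A2)] The symbol is linear in each $h_i$ and in $v$.
\item[(A3)] The adjoint is obtained by reversing the order of the factors, changing all signs, and conjugating the $h_i$ and $v$.
\item[(A4)] Relations \eqref{pp}--\eqref{mp} may be applied to two neighbouring factors in \eqref{I}, the entries of $Q$ being absorbed in $v$. The delta function gives the symbol without $h_i,h_{i+1}$ in which $v$ is replaced by
$$\sum_\alpha\int_X h_i(x)h_{i+1}(x)\,v_{\dots\alpha\alpha\dots}(\dots,x^1,x^1,\dots)\,dx.$$
\item[(A5)] Symbols are multiplied by concatenating the lists $\sharp$ and $h$ and taking the tensor product of the functions $v$.
\end{itemize}
The linear relations (A1), (A2), (A4) are stable under the operations (A3), (A5). Hence a linear functional on $\mathbf A$ is a function of symbols that respects these three relations. It is a {\it state} if $\tau(\one)=1$ and $\tau(F^*F)\ge0$ for all $F\in\mathbf A$.

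\subsection{Regular operators}

We call a bounded operator $T$ in $\mathscr H$ {\it regular} if, for any $f,g\in\mathscr H_0$, there is a finite $\mathcal L(V)$-valued Borel measure $T_{f,g}$ on $\R^2$ such that
$$\langle\psi f\otimes e_\alpha,\,T(\psi'g\otimes e_\beta)\rangle=\int_{\R^2}\overline{\psi(s)}\,\psi'(t)\,T_{f,g}(ds\,dt)_{\alpha\beta}$$
for all bounded Borel $\psi,\psi'$. The variation of $T_{f,g}$ has nonatomic marginals, since $\chi_{\{s\}}f=0$. By the monotone class theorem, for bounded Borel $w,w':\R^n\to V^{\otimes n}$,
\begin{equation}\label{Tn}
\Big\langle w\bigotimes_{i=1}^nf_i,\,T^{\otimes n}\Big(w'\bigotimes_{i=1}^ng_i\Big)\Big\rangle=\int_{\R^{2n}}\Big\langle w(\mathbf s),\bigotimes_{i=1}^nT_{f_i,g_i}(ds_i\,dt_i)\,w'(\mathbf t)\Big\rangle.
\end{equation}
Every bounded operator that commutes with all $\psi(x^1)$ is regular, and its measures are concentrated on the diagonal. The next lemma shows that boundedness comes for free.

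\begin{lemma}\label{bdd}
Let $(f,g)\mapsto S_{f,g}$ be a sesquilinear map from $\mathscr H_0\times\mathscr H_0$ to the finite $\mathcal L(V)$-valued measures on $\R^2$ such that $S_{\psi f,\psi'g}=\overline{\psi(s)}\psi'(t)S_{f,g}$. Then $\|S_{f,g}\|\le\operatorname{const}\|f\|\,\|g\|$ in total variation. In particular, the $S_{f,g}$ are the measures of a regular operator.
\end{lemma}

\begin{proof}
Suppose that $g\mapsto S_{f,g}$ is unbounded for some $f$. Say that $g$ lives on $\Lambda\subset\R$ if $g=\chi_\Lambda g$. By compactness, there is $t_0\in[-\infty,\infty]$ such that the map is unbounded on the functions living on any given neighbourhood of $t_0$. The measure $S_{f,g}$ does not charge the set $t=t_0$. Hence cutting a small neighbourhood of $t_0$ out of $g$ changes $\|S_{f,g}\|$ arbitrarily little.

We can therefore choose successively functions $g_n$, living on disjoint sets $\Lambda_n$, with $\|g_n\|\le2^{-n}$ and $\|S_{f,g_n}\|>n$. For $g:=\sum_ng_n$ we get $\|S_{f,g}\|\ge\|\chi_{\Lambda_n}(t)S_{f,g}\|>n$ for all $n$, a contradiction. The same argument applies to $f$. The uniform boundedness principle gives the joint bound.
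\end{proof}

By Lemma~\ref{bdd}, each regular operator $T$ determines a regular operator $T^Q$ by
$$T^Q_{f,g}(ds\,dt):=\Tr_2\big[Q(s,t)\big(\one\otimes T_{f,g}(ds\,dt)\big)\big].$$

\subsection{The classification theorem}

As in \cite{L}, we consider states that satisfy the following condition.
\begin{itemize}
\item[(M)] For $\sharp=(+,\dots,+,-,\dots,-)$ and fixed $h_1,\dots,h_k$, the functional $v\mapsto\tau(I_\sharp(h_1,\dots,h_k;v))$ is given by a finite vector measure on $\R^k$.
\end{itemize}
By Lemma~\ref{bdd}, such a state has a regular two-point operator $T$, defined by $\tau(a^+(g)a^-(f))=\langle f,Tg\rangle$. We call a state {\it gauge-invariant quasi-free} if it satisfies (M) and \eqref{qf}. It is then determined by $T$. Indeed, (A1) and \eqref{qf} fix the measures in (M) on rectangles, and \eqref{mp} reduces every symbol to those in (M).

\begin{theorem}\label{main}
The map $\tau\mapsto T$ is a bijection from the set of gauge-invariant quasi-free states on $\mathbf A$ onto the set of regular operators $T$ in $\mathscr H$ such that
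$$T\ge0,\qquad \one+T^Q\ge0,\qquad (T\otimes T)U=U(T\otimes T).$$
\end{theorem}

For $r=1$ and $Q\equiv\pm1$, we have $T^Q=\pm T$ and the last condition is automatic. So we recover the CCR and CAR conditions.

\begin{remark}\label{compare}
For $r=1$, formula \eqref{Tn} turns \eqref{qf} into the definition in \cite[Section~2.3]{L}, the product of two-point functions being read as a product of measures. There are two differences in the conventions for the algebra.

First, \cite{L} identifies functions $v$ that agree almost everywhere with respect to a measure $\nu_\sharp$. This is the sum of the Lebesgue measures on $\R^k$ and on the diagonals obtained by equating disjoint pairs of variables of opposite signs. Formula \eqref{tau} below shows that our state passes to this quotient if and only if all $T_{f,g}$ are absolutely continuous with respect to $\nu_{+,-}$. So Theorem~\ref{main} also classifies the states on the quotient.

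Second, the consistency axiom of \cite{L} is worded more strongly than (A1). Applied literally to the indicator $v$ of the diagonal, it would make $\int g\,Th\,dx$ depend only on the product $gh$ for the states constructed there, and so would admit only multiplication operators $T$. Our (A1) is a consequence of that axiom which all those states satisfy.

The algebra of \cite{LO} is built on continuous compactly supported functions $v$. It maps homomorphically into $\mathbf A$, so each of our states gives a state on it.
\end{remark}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
We have $\langle f,Tf\rangle=\tau(a^+(f)a^-(f))\ge0$. By \eqref{mp},
$$\langle f,(\one+T^Q)f\rangle=\tau(a^-(f)a^+(f))\ge0.$$
A state is Hermitian, so \eqref{qf} with $m=n=2$ shows that $(T\otimes T)(\one+U)$ is self-adjoint. Since $T\otimes T$ and $U$ are self-adjoint, they commute.
\end{proof}

\section{Finite systems of labelled particles}\label{sec3}

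Put $Q^\circ(s,t):=Q(s,t)$ for $s\ne t$ and $Q^\circ(s,s):=\one$. This unitary function satisfies \eqref{ybe} everywhere: if two arguments coincide, the equation is trivial or reduces to $Q(s,t)Q(t,s)=\one$.

A {\it label} is a symbol $i$ together with a position $s_i\in\R$ and a copy $V_i$ of $V$. Let $J$ be a finite set of labels. We identify the tensor products of the $V_i$, $i\in J$, taken in different orders, by applying
$$Q^\circ(s_i,s_j):V_j\otimes V_i\to V_i\otimes V_j$$
to neighbouring factors. These maps satisfy the Coxeter relations of the symmetric group, so the identifications are consistent. We denote the resulting Hilbert space by $V_J$, with $V_\varnothing:=\C$.

For a finite set $L$ of labels, put
$$\mathscr F_L:=\bigoplus_{J\subset L}V_J,\qquad\M_L:=\mathcal L(\mathscr F_L).$$
In the summand $V_J$, the labels of $J$ are called {\it occupied}. A map between two summands is extended by zero to an element of $\M_L$. We write $\Pi$ for the projection onto $V_\varnothing$.

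For disjoint $L,L'$, concatenation gives an associative identification $\mathscr F_L\otimes\mathscr F_{L'}=\mathscr F_{L\cup L'}$. If $G\in\M_L$ and $G'\in\M_{L'}$, then $G\otimes G'$ and $G'\otimes G$ both belong to $\M_{L\cup L'}$, but in general they are different. We write
$$G\sim G'\quad\text{if}\quad G\otimes G'=G'\otimes G.$$
We always have $\Pi\sim G'$. For $A:V_j\to V_i$ and $A'':V_l\to V_k$, the relation $A\sim A''$ is the matrix identity
\begin{equation}\label{sim}
(A\otimes A'')\,Q^\circ(s_j,s_l)=Q^\circ(s_i,s_k)\,(A''\otimes A).
\end{equation}

We embed $\M_L$ in $\M_{L\cup L'}$ by $G\mapsto G\otimes\one$. The subalgebras $\M_L$ and $\M_{L'}$ need not commute. However, if $G\sim\one_{L'}$, then $G=\one_{L'}\otimes G$ commutes with $\M_{L'}$. An element of $\M_L$ does not change which labels of $L'$ are occupied, and labels that stay unoccupied can be deleted from any computation.

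We identify $\rho\in\M_L$ with the functional $\rho(G):=\Tr(\rho G)$. If the $\rho_p$ belong to disjoint sets of labels and are pairwise related by $\sim$, then the functional $\bigotimes_p\rho_p$ does not depend on the order of the factors.

Let $b^+_{i,\alpha}\in\M_{\{i\}}$ map $1\in V_\varnothing$ to $e_\alpha\in V_i$, and let $b^-_{i,\alpha}$ be its adjoint. For four labels $i,j,i',j'$ with $s_{i'}=s_i$ and $s_{j'}=s_j$, define $z_{ij}\in\M_{\{i,j,i',j'\}}$ as the sum of the maps
$$\chi_{\{s_i=s_j\}}\one:V_j\to V_i,\qquad Q(s_i,s_j):V_j\otimes V_{i'}\to V_i\otimes V_{j'}.$$
Here we use $Q$ and not $Q^\circ$. Note that $z_{ij}^*=z_{ji}$.

\begin{lemma}\label{fin}
{\rm(i)} If $s_i\ne s_j$, the operators $b^\pm_{i,\alpha}$, $b^\pm_{j,\beta}$ satisfy \eqref{pp}--\eqref{mp} with $x^1=s_i$, $y^1=s_j$, and without the delta function.

{\rm(ii)} We have $z_{ij}\sim\one_{L'}$ whenever no label of $L'$ has position $s_i$ or $s_j$.

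{\rm(iii)} The operator $b^-_{i,\alpha}z_{ij}b^+_{j,\beta}$ acts on $V_\varnothing$ as $\delta_{\alpha\beta}\chi_{\{s_i=s_j\}}$, and on $V_{i'}$ as
$$\sum_{\alpha',\beta'}Q(s_i,s_j)^{\alpha\beta'}_{\beta\alpha'}\,b^+_{j',\beta'}b^-_{i',\alpha'}.$$
\end{lemma}

\begin{proof}
For (i), it suffices to work in $\mathscr F_{\{i,j\}}$. Both sides of \eqref{pp} vanish on all summands except $V_\varnothing$, where the relation is the identification of $V_i\otimes V_j$ with $V_j\otimes V_i$. Relation \eqref{mm} is its adjoint. Both sides of \eqref{mp} vanish on all summands except $V_i$. For $e_{\alpha'}\in V_i$, the vector $b^+_{j,\beta}e_{\alpha'}$ equals $Q(s_i,s_j)(e_\beta\otimes e_{\alpha'})\in V_i\otimes V_j$, and applying $b^-_{i,\alpha}$ gives \eqref{mp}. The same computation gives (iii).

For (ii), it suffices to take one extra label, at a position $u$. The assertion is obvious for the first summand of $z_{ij}$. For the second, it is \eqref{ybe} at $(s_i,s_j,u)$.
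\end{proof}

\section{Construction of the states}\label{sec4}

In this section, $T$ is a regular operator satisfying \eqref{cond}. By \eqref{Tn}, the last condition in \eqref{cond} gives the following equality of measures on $\R^4$:
\begin{multline}\label{point}
\big(T_{f,g}(ds\,dt)\otimes T_{f',g'}(ds'\,dt')\big)\,Q(t,t')\\
=Q(s,s')\,\big(T_{f',g'}(ds'\,dt')\otimes T_{f,g}(ds\,dt)\big).
\end{multline}

\subsection{The functional $\tau$}

Consider a symbol \eqref{I}. A {\it pairing} $\xi$ is a partition of $\{1,\dots,k\}$ into pairs $p=(i,j)$ with $\sharp_i=-$ and $\sharp_j=+$. Choose a finite measure $\mu$ on $\R^2$, with nonatomic marginals, such that for all such pairs
$$T_{\bar h_i,h_j}=A_p\,\mu,\qquad \one_{\bar h_i,h_j}=\gamma_p\one_V\,\mu.$$
The density $A_p$ is matrix-valued. The density $\gamma_p$ is scalar and vanishes off the diagonal.

We regard $1,\dots,k$ as labels with positions $s_1,\dots,s_k$. To each pair $p=(i,j)$ we attach a two-element set of labels $C_p$, called its {\it cell}, a matrix $\omega_p\in\M_{C_p}$, and a matrix $\rho_p$. The densities are evaluated at $(s_i,s_j)$.
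\begin{itemize}
\item If $j<i$, we call $p$ a {\it hole pair}. We put $C_p:=\{i,j\}$ and $\rho_p:=\omega_p:=A_p$, where $A_p$ acts from $V_j$ to $V_i$.
\item If $i<j$, we call $p$ a {\it particle pair}. We add labels $i',j'$ at the positions $s_i,s_j$ and put $C_p:=\{i',j'\}$ and $\omega_p:=\gamma_p\Pi+A_p$, where $A_p$ acts from $V_{j'}$ to $V_{i'}$. We put $\rho_p:=\Pi\otimes\omega_p$, with $\Pi\in\M_{\{i,j\}}$.
\end{itemize}
Let $c_{l,\alpha}:=b^{\sharp_l}_{l,\alpha}$, except that $c_{j,\alpha}:=z_{ij}b^+_{j,\alpha}$ for each particle pair $(i,j)$. Define
\begin{multline}\label{tau}
\tau\big(I_\sharp(h_1,\dots,h_k;v)\big)\\
:=\sum_\xi\int\Big(\bigotimes_{p\in\xi}\rho_p\Big)\Big(\sum_{\alpha_1,\dots,\alpha_k}v_{\alpha_1\dots\alpha_k}(\mathbf s)\,c_{1,\alpha_1}\dotsm c_{k,\alpha_k}\Big)\prod_{(i,j)\in\xi}\mu(ds_i\,ds_j).
\end{multline}
In particular, $\tau(\one)=1$. Almost everywhere, different pairs have no position in common, and $\rho_p\sim\rho_{p'}$ by \eqref{sim} and \eqref{point}. So the order of the $\rho_p$ is irrelevant. The integrand is linear in each $(A_p,\gamma_p)$, so the choice of $\mu$ is irrelevant too.

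\begin{proposition}\label{functional}
Formula \eqref{tau} defines a linear functional on $\mathbf A$ which satisfies {\rm(M)} and \eqref{qf}.
\end{proposition}

\begin{proof}
Properties (A1), (A2), and (M) are clear. We check (A4) at the places $i,i+1$.

Suppose first that these places belong to different pairs of $\xi$. By Lemma~\ref{fin}(ii), each operator $z$ commutes with the operators of all other pairs. By Lemma~\ref{fin}(i), $c_i$ and $c_{i+1}$ therefore satisfy \eqref{pp}--\eqref{mp} without the delta function. Interchanging the two places does not change the kind of any pair. Hence the term of $\xi$ equals the corresponding term of the exchanged symbol.

Suppose next that $p=(i,i+1)$ is a particle pair of $\xi$. We split $\omega_p$ into $\gamma_p\Pi$ and $A_p$ and use Lemma~\ref{fin}(iii). For the first part, $c_ic_{i+1}$ acts while the four labels of $p$ are unoccupied. Deleting these labels and integrating against $\gamma_p\mu$, we get the term of $\xi\setminus\{p\}$ for the symbol produced by the delta function. For the second part, we get the term of the exchanged symbol in which the two places form a hole pair, with the primed labels as its cell. All terms are now accounted for, which proves (A4).

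If $m\ne n$ in \eqref{qf}, there are no pairings. Let $m=n$, so that all pairs are hole pairs. Suppose that the integrand in \eqref{I} is the product of a function $g^{(n)}(x_1,\dots,x_n)$ and the conjugate of a function $f^{(n)}(x_{2n},\dots,x_{n+1})$. The operator $c_1\dotsm c_{2n}$ is a matrix unit from $V_{2n}\otimes\dots\otimes V_{n+1}$ to $V_1\otimes\dots\otimes V_n$. So, by \eqref{Tn}, the nested pairing $\{(2n+1-j,j)\}_{j\le n}$ contributes $\langle f^{(n)},T^{\otimes n}g^{(n)}\rangle$. Each pairing is made nested by a unique permutation $\pi$ of the first $n$ places. Since \eqref{pp} holds term by term, it contributes $\langle f^{(n)},T^{\otimes n}U_\pi g^{(n)}\rangle$.
\end{proof}

It remains to prove that $\tau(F^*F)\ge0$. We fix $F\in\mathbf A$ for the rest of the section.

\subsection{A multiplication operator associated with $T$}

Choose nonzero $h_1,\dots,h_M\in\mathscr H_0$ such that the symbols in $F$ use only the $h_n$ at creation places and only the $\bar h_n$ at annihilation places. We make the index $n$ part of the position by passing to
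$$Y:=\R\times\{1,\dots,M\}.$$
When points of $Y$ are inserted in $Q$, or compared as positions of labels, only their real components are used.

The measures $T_{h_m,h_n}$ and $\one_{h_m,h_n}$ combine into measures $A\mu$ and $\gamma\one_V\mu$ on $Y^2$. We take for $\mu$ the normalized, symmetrized sum of their variations. Then $\mu$ is a symmetric probability measure, $A$ and $\gamma$ are bounded, and
\begin{equation}\label{herm}
A(s,t)^*=A(t,s),\qquad\overline{\gamma(s,t)}=\gamma(t,s).
\end{equation}
The element $F$ is now described by finitely many bounded functions $v_\sharp:Y^k\to V^{\otimes k}$. Formula \eqref{tau} holds with $Y$ in place of $\R$ and with the same densities $A,\gamma$ for all pairs.

Write $\mu(ds\,dt)=\lambda(ds)\mu_s(dt)$, where $\lambda$ is the marginal of $\mu$, and put
$$B(s,t):=\gamma(s,t)\one_V+\Tr_2\big[Q(s,t)(\one\otimes A(s,t))\big].$$
In $\mathscr L:=L^2(Y\to V,\lambda)$, define $(\mathsf Aw)(s):=\int A(s,t)w(t)\,\mu_s(dt)$, and define $\mathsf B$ in the same way from $B$. These operators are bounded by Jensen's inequality. For bounded $w$, their quadratic forms equal those of $T$ and $\one+T^Q$ at the function $\sum_nw(x^1,n)h_n(x)$. Hence
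\begin{equation}\label{ABpos}
\mathsf A\ge0,\qquad\mathsf B\ge0.
\end{equation}

Below, $A(s,t)$ is viewed as a map from a label at $t$ to a label at $s$, and $D(s)$ as a map of a label at $s$ to itself.

\begin{lemma}\label{D}
There is a bounded Borel function $D:Y\to\mathcal L(V)$ with $D(s)\ge0$ such that, for $\mu\otimes\mu$-almost all $(s,t)$, $(s',t')$,
$$\operatorname{Ran}A(s,t)\subset\operatorname{Ran}D(s),\qquad D(s)\sim A(s',t'),\qquad D(s)\sim D(s').$$
\end{lemma}

\begin{proof}
Let $\mathsf U$ be the exchange operator in $\mathscr L\otimes\mathscr L$. For bounded operators in $\mathscr L$, write $K\sim K'$ if $(K\otimes K')\mathsf U=\mathsf U(K'\otimes K)$. This relation is symmetric, and it is linear and weakly closed in each argument. It is preserved by taking adjoints on both sides and by multiplying two relations. For multiplication operators and for operators with a kernel with respect to $\mu$, it is equivalent to \eqref{sim} almost everywhere. Thus $\mathsf A\sim\mathsf A$ by \eqref{point}, and $\psi\sim\one$ for every scalar $\psi\in L^\infty(Y,\lambda)$.

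Let $(\chi_n)$ enumerate the indicators of a countable algebra that generates the Borel sets of $Y$, and put
$$S:=\sum_n2^{-n}\chi_n\mathsf A\chi_n.$$
Then $S\ge0$ and $S\sim S$. The kernel of $S$ with respect to $\mu$ is $A(s,t)$ times a strictly positive function. The null space of $S$ is $\{w\mid\mathsf A\chi_nw=0\text{ for all }n\}$, which is invariant under all $\chi_n$. So the support projection $P$ of $S$ is multiplication by projections $P(s)$, and $\mathsf A=P\mathsf AP$. Since $S\otimes S$ commutes with $\mathsf U$, we have $P\sim P$ and $S^{\ii\theta}\sim S^{\ii\theta}$ for $\theta\in\R$. Here the powers are taken in $P\mathscr L$ and extended by zero.

It follows that
$$\mathfrak N:=\{K\mid K=PKP,\ K\sim P\}$$
is a von Neumann algebra in $P\mathscr L$, that it contains the scalar multiplication operators, and that $S^{\ii\theta}\mathfrak NS^{-\ii\theta}=\mathfrak N$.

We now use Borchers' theorem (\cite{B}, see also \cite[Theorem~3.2.46]{BR}): if a strongly continuous one-parameter unitary group with semibounded generator normalizes a von Neumann algebra, then the same automorphisms are induced by a strongly continuous one-parameter unitary group belonging to the algebra. It applies because $\log S$ is bounded above. Let $K_\theta\in\mathfrak N$ be the resulting group.

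Each $K_{\theta'}$ is fixed by these automorphisms, so it commutes with $S^{\ii\theta}$. Hence $S^{\ii\theta}K_\theta^*$ is a strongly continuous unitary group which commutes with $\mathfrak N$, and in particular with the scalar multiplication operators. It is therefore multiplication by $e^{\ii\theta\Theta(s)}$, with $\Theta(s)$ self-adjoint in $P(s)V$. Put $D(s):=e^{\Theta(s)}/\Tr e^{\Theta(s)}$ on $P(s)V$ and $D(s):=0$ on its orthogonal complement.

Then $D^{\ii\theta}\in S^{\ii\theta}\mathfrak N$, so $D^{\ii\theta}\sim S^{\ii\theta}$ and $D^{\ii\theta}\sim D^{\ii\theta}$ for all $\theta$. Since $(D\otimes S)^{\ii\theta}=D^{\ii\theta}\otimes S^{\ii\theta}$, we get $D\sim S$, and likewise $D\sim D$. Together with $\mathsf A=P\mathsf A$, this proves the lemma.
\end{proof}

\subsection{The reservoir}

A {\it type} is a triple $y=(s,t,\zeta)$ with $(s,t)\in Y^2$ and $\zeta\in\{0,\pm1,\pm\ii\}$. A random type has $(s,t)$ distributed according to $\mu$ and $\zeta$ independent and uniform. Consider a cell $\{i,j\}$ with positions $s,t$. Let $\phi_y\in\M_{\{i,j\}}$ be the matrix
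\begin{equation}\label{phiy}
\Pi+|\zeta|\,\ell(s,t)\big(D(s)\oplus D(t)\big)+\zeta A(s,t)+\bar\zeta A(t,s)
\end{equation}
divided by its trace. Here the last three terms act in $V_i\oplus V_j$, and
$$\ell(s,t):=\|D(s)^{-1/2}A(s,t)D(t)^{-1/2}\|,$$
the inverses being taken on the ranges.

By Lemma~\ref{D} and \eqref{herm}, $\phi_y$ is almost surely a state. By Lemma~\ref{D}, \eqref{point}, and the symmetry of $\mu$, we have $\phi_y\sim\phi_{y'}$ almost surely for independent types. We call a matrix on a cell {\it admissible} if it is a linear combination of the five states $\phi_{(s,t,\zeta)}$. Taking $\zeta=0$ gives $\Pi$. Multiplying \eqref{phiy} by $\bar\zeta$ and summing over $\zeta$ gives $4A(s,t)$. Hence all the matrices $\omega_p$ are admissible.

Take an infinite sequence of cells with independent random types $y_1,y_2,\dots$; this is the {\it reservoir}. Let $R_N$ be the union of its first $N$ cells, and let $\Phi_N:=\phi_{y_1}\otimes\dots\otimes\phi_{y_N}$. These states define a state on $\bigcup_N\M_{R_N}$. Let $\mathscr K$ be its (separable) GNS space and $\Omega$ its cyclic vector. For any further finite set $L$ of labels, the algebras $\M_{L\cup R_N}=\M_L\otimes\M_{R_N}$ act compatibly in $\mathscr F_L\otimes\mathscr K$. We also write $\Omega$ for the isometry $w\mapsto w\otimes\Omega$ from $\mathscr F_L$ into this space.

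Let $C$ be a finite union of further cells, with independent positions of law $\mu$. Let $\omega_C$ be a product of admissible matrices on these cells. For $G\in\M_{L\cup C\cup R_{N_0}}$ and $N\ge N_0$, put
$$E^N_C(G):=(\id_{L\cup R_N}\otimes\,\omega_C)(G)\in\M_{L\cup R_N}.$$
The norm of this operator is at most $\|\omega_C\|_1\|G\|$, where $\|\cdot\|_1$ is the trace norm. Almost surely $\omega_C\sim\Phi_N$, so for $H,H'\in\M_{L\cup R_N}$,
\begin{equation}\label{matel}
\Omega^*H\,E^N_C(G)\,H'\Omega=(\id_L\otimes\,\omega_C\otimes\Phi_N)(HGH').
\end{equation}
For fixed $H,H'$, the right hand side does not change when $N$ increases. Therefore the weak limit
$$E_C(G):=\lim_{N\to\infty}E^N_C(G)$$
exists in $\mathscr F_L\otimes\mathscr K$ and obeys the same bound. It satisfies $E_C(HGH')=HE_C(G)H'$.

\begin{lemma}\label{factor}
Take finitely many cells with independent positions of law $\mu$, independent of the reservoir. Almost surely, the following holds. Give the cells any admissible matrices and divide them into disjoint, possibly empty, groups $C_1,\dots,C_l$. Let $L$ be any further finite set of labels, with arbitrary positions, and let $G_a\in\M_{L\cup C_a\cup R_{N_0}}$, $a=1,\dots,l$. Then
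\begin{equation}\label{fac}
(\id_L\otimes\,\omega_{C_1}\otimes\dots\otimes\omega_{C_l}\otimes\Phi_{N_0})(G_1\dotsm G_l)=\Omega^*E_{C_1}(G_1)\dotsm E_{C_l}(G_l)\,\Omega.
\end{equation}
\end{lemma}

\begin{proof}
If $L$ is written first, all the embeddings and all the maps $E_C$ act as the identity on the tensor factor $\M_L$. So it suffices to treat $L=\varnothing$. By multilinearity, we may assume that each cell carries one of its five states. Each value of $\zeta$ has positive probability, so we may assume that these are the states $\phi_y$ of independent random types. Let $\phi$ be the product of the states of all cells, including those of the reservoir. It does not depend on their order. Put $\|H\|_2^2:=\phi(H^*H)$.

We use induction on $l$. The case $l=1$ is \eqref{matel}. Let $l>1$, put $C:=C_l$ and $C':=C_1\cup\dots\cup C_{l-1}$, and let $k$ be the number of cells in $C'$. By linearity, we may take $G:=G_l$ to be a nonrandom matrix unit with respect to a fixed ordering of $C\cup R_{N_0}$. For $N\ge N_0$, put
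$$G^N:=(\id_{R_N}\otimes\,\omega_C)(G),\qquad\widetilde G^N:=(\id_{R_N\cup C'}\otimes\,\omega_C)(G).$$
Then $\phi(HG)=\phi(H\widetilde G^N)$ for $H\in\M_{R_N\cup C'}$, and $\phi(HG)=\phi(HG^N)$ for $H\in\M_{R_N}$. Taking $H=(G^N)^*$, we get
$$\|\widetilde G^N-G^N\|_2^2=\|\widetilde G^N\|_2^2-\|G^N\|_2^2.$$
Replacing the types of the cells of $C'$ by $y_{N+1},\dots,y_{N+k}$ turns $\widetilde G^N$ into $G^{N+k}$ and does not change the joint law. Thus, with $\varepsilon_N:=\mathbb E\|G^N\|_2^2\in[0,1]$,
$$\mathbb E\sum_{N\ge N_0}\|\widetilde G^N-G^N\|_2^2=\sum_{N\ge N_0}(\varepsilon_{N+k}-\varepsilon_N)\le k.$$
So $\|\widetilde G^N-G^N\|_2\to0$ almost surely. By the Cauchy--Schwarz inequality,
$$\phi(G_1\dotsm G_{l-1}G)=\lim_{N\to\infty}\phi(G_1\dotsm G_{l-1}G^N).$$
Apply the induction hypothesis with $G_{l-1}G^N$ as the last factor. The expression under the limit becomes
$$\langle\Omega,E_{C_1}(G_1)\dotsm E_{C_{l-1}}(G_{l-1})\,G^N\Omega\rangle.$$
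Since $G^N\to E_C(G)$ weakly, \eqref{fac} follows.
\end{proof}

By Fubini's theorem, we can fix one realization of the reservoir such that, for any number of further cells, the above statements hold for almost all their positions. From now on $\mathscr K$ is fixed. The operators $E_C(G)$ depend measurably on the positions whenever $G$ does, because they are weak limits of measurable matrices.

\subsection{Positivity of $\tau$}

We first study the operators that come from particle pairs. Fix $m\ge0$ and put
$$\mathscr L_m:=L^2(Y^m\to V^{\otimes m}\otimes\mathscr K,\ \lambda^{\otimes m}).$$
Let $1\le a\le m$, and consider a particle pair $p=(i,j)$ with positions $(s_a,t)$. Let $m-1$ other labels be occupied, at the positions $s_b$, $b\ne a$. The operator $E_{C_p}(z_{ij})$ replaces the occupied label $j$ by $i$. Putting this label in the $a$th tensor factor, we get an operator $B_a(\mathbf s;t)$ in $V^{\otimes m}\otimes\mathscr K$, bounded uniformly in $(\mathbf s,t)$. Define a bounded operator in $\mathscr L_m$ by
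$$(\mathsf B_aw)(\mathbf s):=\int_YB_a(\mathbf s;t)\,w(s_1,\dots,s_{a-1},t,s_{a+1},\dots,s_m)\,\mu_{s_a}(dt).$$

\begin{lemma}\label{Bs}
The operators $\mathsf B_1,\dots,\mathsf B_m$ are positive and commute. Hence $\mathsf B_1\dotsm\mathsf B_m\ge0$.
\end{lemma}

\begin{proof}
Define $\mathsf B_a^N$ in the same way from $E^N_{C_p}$. By Lemma~\ref{fin}(ii), almost everywhere $z_{ij}=\one\otimes z_{ij}$, where $\one$ refers to the other $m-1$ labels and to $R_N$. By the definitions of $z_{ij}$ and $\omega_p$,
$$(\id_{\{i,j\}}\otimes\,\omega_p)(z_{ij})=B(s_a,t):V_j\to V_i.$$
Consider the unitary operator in $L^2(Y^m\to V^{\otimes m}\otimes\mathscr F_{R_N})$ that, at each point $\mathbf s$, moves the $a$th particle to the right end. It transforms $\mathsf B_a^N$ into $\one\otimes\mathsf B$, which is positive by \eqref{ABpos}. As a representation of the matrix algebra $\M_{R_N}$, the space $\mathscr K$ is a multiple of $\mathscr F_{R_N}$. So $\mathsf B_a^N\ge0$ in $\mathscr L_m$. By dominated convergence, $\mathsf B_a^N\to\mathsf B_a$ weakly, whence $\mathsf B_a\ge0$.

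Now take two particle pairs, with cells $C,C'$ and operators $z,z'$. Let $L$ consist of their unprimed labels and the other $m-2$ particles. For $H,H'\in\M_{L\cup R_N}$, Lemma~\ref{factor} gives
$$\Omega^*HE_C(z)E_{C'}(z')H'\Omega=(\id_L\otimes\,\omega_C\otimes\omega_{C'}\otimes\Phi_N)(Hzz'H').$$
The right hand side is symmetric in the two pairs, because $zz'=z'z$ and $\omega_C\sim\omega_{C'}$. So $E_C(z)$ and $E_{C'}(z')$ commute for almost all positions. Their two products are the kernels of $\mathsf B_a\mathsf B_b$ and $\mathsf B_b\mathsf B_a$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Expand $\tau(F^*F)$ by \eqref{tau}. Each word has a left half, coming from $F^*$, and a right half, coming from $F$. Call a pair {\it internal} if it lies in one half, and {\it connecting} otherwise. A connecting pair is a particle pair if its right member is a creation operator, and a hole pair if its right member is an annihilation operator.

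Consider the pairings with $m$ connecting particle pairs and $n$ connecting hole pairs. We number the connecting pairs of each kind in all possible ways and divide by $m!\,n!$. An {\it $(m,n)$-scheme} $\sigma$ consists of a word $\sharp$ of $F$, an ordered list of $m$ of its creation places, an ordered list of $n$ of its annihilation places, and a pairing of the remaining places. The numbered pairings correspond bijectively to the pairs $(\sigma',\sigma)$ of $(m,n)$-schemes, where $\sigma'$ describes the adjoint of the left half.

For a scheme $\sigma$, put
$$W_\sigma:=\sum_{\alpha_1,\dots,\alpha_k}(v_\sharp)_{\alpha_1\dots\alpha_k}\,c_{1,\alpha_1}\dotsm c_{k,\alpha_k},$$
with the operators $z$ included only for the internal particle pairs. Let $C_\sigma$ be the union of the cells of the internal pairs. Let $z_1,\dots,z_m$ and $C_1,\dots,C_m$ be the operators and cells of the connecting particle pairs.

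By Lemma~\ref{fin}(ii), each operator $z$ can be moved freely between the two members of its pair. We move $z_1,\dots,z_m$ to the middle. Since $z_{ij}^*=z_{ji}$, the operator in \eqref{tau} becomes
$$W_{\sigma'}^*\,z_1\dotsm z_m\,W_\sigma.$$
By \eqref{herm}, the matrices $\omega_p$ of the internal pairs in the left half are the adjoints of those attached to $\sigma'$.

Apply Lemma~\ref{factor} to the groups $C_{\sigma'},C_1,\dots,C_m,C_\sigma$, with $L$ the set of all remaining labels. The integrand in \eqref{tau} becomes
\begin{equation}\label{split}
\rho_L\Big(\big(E_{C_{\sigma'}}(W_{\sigma'})\Omega\big)^*E_{C_1}(z_1)\dotsm E_{C_m}(z_m)\,E_{C_\sigma}(W_\sigma)\Omega\Big).
\end{equation}
Here $\rho_L$ is the product of $\Pi$ on the unprimed labels of all particle pairs and of
$$A^{(n)}(\mathbf u,\mathbf u'):=A(u_1,u_1')\otimes\dots\otimes A(u_n,u_n')$$
on the connecting hole pairs. The positions of these pairs are $\mathbf u$ in the right half and $\mathbf u'$ in the left half.

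Thus $E_{C_\sigma}(W_\sigma)\Omega$ acts only on the summand of $\mathscr F_L$ in which exactly the $n$ listed annihilation labels of $\sigma$ are occupied. In its image, the occupied labels of $L$ are exactly the $m$ listed creation labels; denote their positions by $\mathbf t$. Using the orders of the two lists, we regard it as an operator
$$V^{\otimes n}\to V^{\otimes m}\otimes\mathscr K.$$
This operator does not depend on the left half, whose labels are unoccupied. Integrate it over the positions of the internal pairs of $\sigma$ and sum over all $(m,n)$-schemes $\sigma$. The result is a bounded measurable function $\Xi_{m,n}(\mathbf t,\mathbf u)$. We view $\Xi_{m,n}(\mathbf u):=\Xi_{m,n}(\cdot,\mathbf u)$ as an operator from $V^{\otimes n}$ to $\mathscr L_m$.

Since $\mu$ is symmetric, the left half gives the adjoint of the same function. Integration of \eqref{split} over the connecting particle pairs produces $\mathsf B_1\dotsm\mathsf B_m$. By Lemma~\ref{Bs}, we may put
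$$Z_{m,n}(\mathbf u):=(\mathsf B_1\dotsm\mathsf B_m)^{1/2}\,\Xi_{m,n}(\mathbf u).$$
We obtain the finite sum
$$\tau(F^*F)=\sum_{m,n}\frac1{m!\,n!}\int\Tr\big[A^{(n)}(\mathbf u,\mathbf u')Z_{m,n}(\mathbf u')^*Z_{m,n}(\mathbf u)\big]\prod_{b=1}^n\mu(du_b\,du_b').$$
Let $(\epsilon_l)$ be an orthonormal basis of $\mathscr L_m$, and put $w_l(\mathbf u):=Z_{m,n}(\mathbf u)^*\epsilon_l$. The function $\sum_l\|w_l(\mathbf u)\|^2$ is bounded, and the last integral equals
$$\sum_l\langle w_l,\mathsf A^{\otimes n}w_l\rangle_{\mathscr L^{\otimes n}}.$$
This is nonnegative by \eqref{ABpos}. Together with Proposition~\ref{functional}, this proves the theorem.
\end{proof}

\begin{remark}
By Lemma~\ref{bdd}, the right hand side of \eqref{tau} is continuous in the $h_i$. It is also continuous under bounded pointwise convergence of $v$. Hence the GNS space of $\tau$ is separable, and the symbols \eqref{I} act on an invariant dense domain in it, as required in \cite{L}.
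\end{remark}

\section{Anyons and multicomponent systems}\label{sec5}

\subsection{The anyon commutation relations}

\begin{corollary}
Let $r=1$ and let $Q$ be given by \eqref{anyon} with $q\ne\pm1$. The gauge-invariant quasi-free states correspond bijectively to the bounded operators $T$ in $L^2(X\to\C,dx)$ that commute with all $\psi(x^1)$ and satisfy
$$T\ge0,\qquad\one+\eta T\ge0.$$
All these states pass to the quotient in Remark~\ref{compare}. The only one for which $T$ is locally of trace class is the Fock state, $T=0$.
\end{corollary}

\begin{proof}
Let $T$ satisfy \eqref{cond}. The flip commutes with $T\otimes T$, so multiplication by $Q(x,y)$ does too. Since $q\ne\bar q$, the operator $T\otimes T$ commutes with the indicator of $\{x^1<y^1\}$. Let $p:=\chi_{(-\infty,t)}(x^1)$, $t\in\R$. This indicator equals one on the range of $p\otimes(\one-p)$ and zero on the range of $(\one-p)\otimes p$. Hence
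$$pT(\one-p)\otimes(\one-p)Tp=0.$$
The two factors are adjoint to each other, so both vanish. As $t$ is arbitrary, $T$ commutes with all $\psi(x^1)$.

Conversely, a bounded operator $T$ with this property is regular, and $T\otimes T$ commutes with $U$. Its measures $T_{f,g}$ are absolutely continuous with respect to the Lebesgue measure on the diagonal, so $T^Q=\eta T$. The first two assertions now follow from Theorem~\ref{main} and Remark~\ref{compare}.

Finally, suppose that $\chi_\Lambda T\chi_\Lambda$ is compact for each cube $\Lambda\subset X$. An eigenspace of this operator with a nonzero eigenvalue would be finite-dimensional and invariant under multiplication by $\arctan x^1$, which has no eigenvectors. So $\chi_\Lambda T\chi_\Lambda=0$ for all $\Lambda$, and $T=0$.
\end{proof}

\subsection{The multicomponent commutation relations}

\begin{corollary}
Let $r$ and $Q$ be arbitrary, and let $\vartheta(s)$ be the least eigenvalue of $\Tr_2Q(s,s)$. Let $T_0\ge0$ be a bounded operator in $\mathscr H_0$ that commutes with all $\psi(x^1)$. Then $T_0\otimes\one_V$ is the two-point operator of a gauge-invariant quasi-free state if and only if
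$$\one+\vartheta(x^1)T_0\ge0.$$
In particular, $T=\kappa^2\one$ gives a state if and only if $\kappa^2\operatorname{ess\,inf}\vartheta\ge-1$. If $Q$ is also unitary on the diagonal, then every such $T_0$ with $\|T_0\|\le1/r$ gives a state.
\end{corollary}

\begin{proof}
The operator $T:=T_0\otimes\one_V$ is regular, and $T\otimes T$ commutes with $U$. Decompose $T_0$ into operators $T_0(s)\ge0$ in $L^2(\R^{d-1})$. The fibres of $T^Q$ are $T_0(s)\otimes\Tr_2Q(s,s)$. So $\one+T^Q\ge0$ if and only if $\one+\vartheta(s)T_0(s)\ge0$ for almost all $s$. If $Q(s,s)$ is unitary, then $|\vartheta(s)|\le r$.
\end{proof}

\begin{remark}
The following example shows that the reservoir cannot be replaced by a doubled Fock space. Let $r\ge2$, let $\mathsf F$ be the flip in $V\otimes V$, and consider Yang's solution \cite{Y} of \eqref{ybe},
$$Q(s,t)=\pm\frac{(s-t)\mathsf F+\ii c}{s-t+\ii c},\qquad c\in\R\setminus\{0\}.$$
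Let $\varrho$ be a density matrix in $V$ and let $T=\kappa^2\one\otimes\varrho$, $\kappa>0$. Then $T\otimes T$ commutes with $U$ and $T^Q=\pm\kappa^2\one$. So Theorem~\ref{main} gives a state exactly when $1\pm\kappa^2\ge0$.

For a self-adjoint matrix $Z$, consider the self-adjoint element $F:=I_{+,-}(h,\bar h;v)$ with $v_{\alpha\beta}(s,t)=Z_{\alpha\beta}\chi_{\{s=t\}}$. In the doubling construction, the fields are linear combinations of Fock creation and annihilation operators with the same first coordinate. Wick-ordered Fock integrals over the null set $\{x^1=y^1\}$ vanish, so $F$ would be a constant.

In our state, only the pairing with two hole pairs contributes to $\tau(F^2)$. Its weight is
$$\kappa^4\Tr\big[(\varrho\otimes\varrho)(Z\otimes\one)Q(s,t)(Z\otimes\one)Q(t,s)\big].$$
The part that is odd in $s-t$ integrates to zero, and we find
$$\tau(F^2)-\tau(F)^2=\kappa^4\big[\Tr(\varrho Z^2)-(\Tr\varrho Z)^2\big]\int_{X^2}\frac{c^2\,|h(x)h(y)|^2}{(x^1-y^1)^2+c^2}\,dx\,dy.$$
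This is strictly positive for $h\ne0$ and a suitable $Z$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AWoods} H. Araki, E.J. Woods, Representations of the canonical commutation relations describing a nonrelativistic infinite free Bose gas, {\it J. Math. Phys.} {\bf 4} (1963), 637--662.

\bibitem{AWyss} H. Araki, W. Wyss, Representations of canonical anticommutation relations, {\it Helv. Phys. Acta} {\bf 37} (1964), 136--159.

\bibitem{B} H.-J. Borchers, Energy and momentum as observables in quantum field theory, {\it Comm. Math. Phys.} {\bf 2} (1966), 49--54.

\bibitem{BR} O. Bratteli, D.W. Robinson, {\it Operator Algebras and Quantum Statistical Mechanics 1}, second edition, Springer, 1987.

\bibitem{CL} R. Correa da Silva, G. Lechner, Modular structure and inclusions of twisted Araki--Woods algebras, arXiv:2212.02298.

\bibitem{DKLP} A. Daletskii, A. Kalyuzhny, E. Lytvynov, D. Proskurin, Fock representations of multicomponent (particularly non-Abelian anyon) commutation relations, arXiv:1904.11211.

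\bibitem{GK} R. Gohm, C. K\"ostler, Noncommutative independence from the braid group $B_\infty$, arXiv:0806.3691.

\bibitem{GS} G.A. Goldin, D.H. Sharp, Diffeomorphism groups, anyon fields, and $q$ commutators, {\it Phys. Rev. Lett.} {\bf 76} (1996), 1183--1187.

\bibitem{JSW} P.E.T. J{\o}rgensen, L.M. Schmitt, R.F. Werner, Positive representations of general commutation relations allowing Wick ordering, {\it J. Funct. Anal.} {\bf 134} (1995), 33--99.

\bibitem{K} C. K\"ostler, A noncommutative extended de Finetti theorem, {\it J. Funct. Anal.} {\bf 258} (2010), 1073--1120.

\bibitem{LPW} G. Lechner, U. Pennig, S. Wood, Yang--Baxter representations of the infinite symmetric group, arXiv:1707.00196.

\bibitem{LM} A. Liguori, M. Mintchev, Fock representations of quantum fields with generalized statistics, {\it Comm. Math. Phys.} {\bf 169} (1995), 635--652.

\bibitem{L} E. Lytvynov, Gauge-invariant quasi-free states on the algebra of the anyon commutation relations, {\it Comm. Math. Phys.} {\bf 351} (2017), 653--687.

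\bibitem{LO} E. Lytvynov, N. Othman, Quasi-free states on a class of algebras of multicomponent commutation relations, arXiv:2303.03828.

\bibitem{Y} C.N. Yang, Some exact results for the many-body problem in one dimension with repulsive delta-function interaction, {\it Phys. Rev. Lett.} {\bf 19} (1967), 1312--1315.

\end{thebibliography}

\end{document}
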